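\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{prb}{Problem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ntn}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
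\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\IH}{IH}
\DeclareMathOperator{\MHM}{MHM}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Weight filtrations for toric morphisms]{Weight filtrations for toric
morphisms and on local cohomology at toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f\colon Y\to X$ be an arbitrary toric morphism. We determine the
weight-graded pieces of all perverse direct images of the intersection
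complex of $Y$. The multiplicity of each simple constituent is a Betti
number of one Koszul complex, made from the fan of $Y$ and the dual cone of
$X$. The formula contains the Decomposition Theorem for proper toric maps and
the theorem of Reichelt and Walther on torus embeddings. For morphisms of
affine varieties it is symmetric under passage to the dual morphism.

For every toric ideal $I$ in a complex polynomial ring $R$, normal or not,
we find the composition factors, with their weights, of all local cohomology
modules $H^j_I(R)$. They are counted by the cellular homology of the cone,
with coefficients in the intersection cohomology of its faces. In particular
this decides which of these modules vanish.

No formula in terms of the face lattice can do the same. For every projective
variety $Z$ over $\QQ$ we construct a projective toric variety with
hypersurface singularities for which the non-vanishing of one local
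cohomology module of the cone, as the polarization varies, cuts out $Z$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Proper toric maps}

The direct image of an intersection complex under a proper map is a sum of
shifted intersection complexes \cite{BBD,Sai88}. The theorem does not say
which summands occur, and there are few classes of maps for which they can be
listed. Toric maps are one of them: de Cataldo, Migliorini and
Musta\c{t}\u{a} \cite{dCMM} showed that for a proper toric fibration the
summands belong to orbit closures, have constant coefficients, and come with
multiplicities that can be found by counting cones. Saito \cite{Sai20} treats
the corresponding Hodge modules.

\subsection{Giving up properness}

For a general map the direct image is a complex of mixed Hodge modules
\cite{Sai90}. Semisimplicity returns only after one takes cohomology and then
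the graded pieces of the weight filtration $W$. The non-proper counterpart of
\cite{dCMM} is therefore the following.

\begin{prb}
For a toric morphism $f\colon Y\to X$, decompose each
$\gr^W_w\cH^jf_*\IC_Y$ into simple Hodge modules. Do the same with the
dualizing complex of $Y$ in place of $\IC_Y$.
\end{prb}

Reichelt and Walther \cite{RW} solved this when $Y$ is the open torus of an
affine toric variety $X$. They found that the multiplicities are intersection
Betti numbers of \emph{dual} toric varieties, and they deduced the composition
factors of resonant GKZ-systems. The second half of the Problem contains the
computation of local cohomology: if $I\subseteq R=\CC[x_1,\dots,x_n]$ defines
$Y$, then the modules $H^j_I(R)$ underlie the cohomology of the dualizing
complex of $Y$. In \cite[\S1.4]{RW} it is asked whether the weight-graded
pieces of these modules can be obtained from the formula for the torus, and
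their vanishing is listed as an open problem.

Kim and Venkatesh have since made substantial progress on this question. In
\cite{KV1} they prove a structure theorem for the local cohomology of normal
toric varieties, and they find the multiplicities for cones over simple and
over simplicial polytopes. In \cite{KV2} they show that the local
cohomological defect is not a combinatorial invariant, as McConnell
\cite{McC} had shown for Betti numbers. We are not aware of a formula for the
multiplicities for a general cone, for non-normal toric ideals, or for a
general toric morphism.

\subsection{Results and techniques}

Let $M$ and $N$ be dual lattices of rank $d$. Let $\Sigma$ be a fan in $N_\QQ$
and let $\sigma\subseteq M_\QQ$ be a pointed cone that is non-negative on
$\Sigma$. These data define a map
\[
f\colon Y_\Sigma\longrightarrow X_\sigma=\Spec\CC[\sigma\cap M],
\]
and the Problem reduces to such maps (Remark \ref{rem:general}). Write
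$\cL_\Sigma$ for the combinatorial intersection cohomology sheaf of $\Sigma$.
For a face $\tau$ of $\sigma$, of dimension $d_\tau$, write $\cL^\tau$ for the
analogous sheaf on the star of $\tau$ in $\sigma$. We prove the following.

\begin{enumerate}
\item There is a bigraded complex $\cK(\cL_\Sigma,\cL^\tau)$, a quotient of
$\Gamma\cL_\Sigma\otimes\Gamma\cL^\tau\otimes\ext M_\QQ$ with the sum of the two
Koszul differentials, such that
\[
\gr^W\cH^jf_*\IC_{Y_\Sigma}\simeq\bigoplus_{\tau,u}
\IC_{X_\tau}(d_\tau-u)\otimes H^{j,u}\cK(\cL_\Sigma,\cL^\tau),
\]
see Theorem \ref{thm:IC}. Each bidegree of the complex is finite-dimensional.

\item A smaller complex gives the same information for the dualizing complex
of any locally closed union of orbits in a quasi-projective $Y_\Sigma$, see
Theorem \ref{thm:omega}.

\item Let $I_A\subseteq R$ be the toric ideal of a pointed matrix $A$ with
cone $\sigma$. The composition factors of the modules $H^j_{I_A}(R)$ are indexed by
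faces $\tau$ and cosets $\chi$ of the lattice spanned by the columns in $\tau$.
The multiplicity of $(\tau,\chi)$ in $\gr^W_{2n-d_\tau-2k}H^{n-p}_{I_A}(R)$ is
the $p$-th Betti number of the cellular chain complex
\[
\bigoplus_\gamma\IH^{2k}(Y_{\gamma/\tau}),
\]
where $\gamma\supseteq\tau$ runs through the faces whose lattice contains
$\chi$, see Theorem \ref{thm:loccoh}.

\item For every projective variety $Z$ over $\QQ$ there is a projective toric
variety such that the cone over $Z$ is, after a linear projection and on a
Zariski open set, the locus of those ample classes for which a certain local
cohomology module is non-zero, see Theorem \ref{thm:murphy}.
\end{enumerate}

The proof of (1)--(3) rests on one additive invariant of Hodge modules on
$X_\sigma$: the graded rank of $\gr^F$ at a generic covector. We compute it for
a direct image in two ways. Additivity expresses it through the unknown
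multiplicities. Logarithmic forms express it as the cohomology of a complex of
semigroup rings, and that complex splits because the semigroup rings of the
faces of $\sigma$ form a direct sum of the sheaves $\cL^\tau$. The theorem of
\cite{RW} matches the coefficients on the two sides, and an induction on the
dimension isolates the multiplicities.

\subsection{Consequences and related work}

\subsubsection{Duality}
If $\Sigma$ consists of the faces of a cone, then the two cones enter
$\cK$ symmetrically. So $f$ and the dual morphism have the same
multiplicities at the fixed points (Corollary \ref{cor:mirror}). The dual of a
torus embedding is the map from the dual toric variety to a point, which
accounts for the shape of the formula in \cite{RW}. The corollary is a
Hodge-theoretic relative of the Koszul duality of Braden and Lunts
\cite{Bra,BraL}, which we do not use.

\subsubsection{Lyubeznik numbers}
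The Lyubeznik numbers of a cone over a projective scheme are independent of
the embedding in positive characteristic \cite{Zha}. Over $\CC$ this fails for
reducible \cite{RSW} and for irreducible non-normal schemes \cite{WanB}, and
\cite{RSW} asks about the normal case. By (4) it fails even for normal toric
varieties with hypersurface singularities, and the loci where the numbers jump
obey Murphy's law in the sense of \cite{Vak}.

\subsubsection{Sources of the tools}
The splitting of the sheaf of semigroup rings and the double Koszul complex
come from the work of Borisov and Mavlyutov on string cohomology
\cite{BM,Bor}. H.~Wang \cite{WanH} recently applied both to irregular Hodge
numbers of toric Landau--Ginzburg models. The residue complex of a fan is
Ishida's \cite{Ish}. For a single orbit, the description of the Hodge
filtration in Proposition \ref{prop:Phi} is due to Reichelt and Sevenheck
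\cite{RS} and extends a result of Batyrev \cite{Bat}. The use of punctured
affine spaces to shift cohomological degrees in Section \ref{sec:murphy} is
taken from \cite{RSW}.

\section{Hodge modules and sheaves on fans}

\subsection{Hodge modules}

All varieties are complex, and cohomology has rational coefficients. We write
$\cH^j$ for cohomology in $D^b\MHM(X)$ and $\DD_X$ for the dualizing complex.
The module $\IC_X$ is pure of weight $\dim X$, and $[\cM:\cS]$ is the
multiplicity of a simple object $\cS$ in $\cM$. Pure modules are semisimple,
so these numbers determine $\gr^W\cM$.

We use right $\cD$-modules. On a smooth variety of dimension $c$, the Hodge
filtration of $\QQ[c](c)$ jumps at $0$, and $F_p(\cM(k))=F_{p-k}\cM$. We need
three facts from \cite[\S\S2.2--2.3]{Sai88} and
\cite[2.14, 3.11, 4.3]{Sai90}.

\begin{itemize}
\item[(H1)] Morphisms are strict for $F$ and $W$. In particular $\gr^F$
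commutes with $\cH^j$ on complexes of mixed Hodge modules.
\item[(H2)] For a projective map $\pi\colon Q\to Q'$ of smooth varieties,
$\pi_*$ is compatible with the direct image of filtered $\cD$-complexes. The
latter takes the complex $G^\bullet\otimes\cD_Q$ induced by a filtered
differential complex $G^\bullet$ to $R\pi_*G^\bullet\otimes\cD_{Q'}$.
\item[(H3)] If $j$ is the inclusion of the complement of a normal crossing
divisor in a smooth variety of dimension $c$, then $j_*\QQ[c](c)$ has the
filtered resolution $\Omega^{c+\bullet}(\log)\otimes\cD$, in which
$\Omega^q(\log)$ has level $c-q$.
\end{itemize}

\subsection{Pure sheaves}

Our references here are \cite{BBFK,BreL}. A rational fan $\Sigma$ is a
topological space whose open sets are the subfans. Let $\cA_\Sigma$ be the sheaf
of conewise polynomials, with linear functions in degree $1$, and let $\fm$ be
the ideal generated by the global linear functions. A graded
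$\cA_\Sigma$-module $\cF$ is \emph{pure} if it is flabby and each $\cF(\rho)$
is free of finite rank over $\cA_\Sigma(\rho)$. We write $\cF\langle a\rangle$
for $\cF$ with all degrees raised by $a$.

Every pure sheaf is a direct sum of sheaves $\cL^\rho\langle a\rangle$, and the
same holds, with the same proof, over any extension field of $\QQ$. Here
$\cL_\Sigma=\cL^0$ is the minimal extension sheaf; it equals $\cA_\Sigma$ if
$\Sigma$ is simplicial. The sheaf $\cL^\rho$ vanishes on cones that do not
contain $\rho$, and for $\rho'\supseteq\rho$,
\begin{equation}\label{eq:L}
\cL^\rho(\rho')=\cL_{\Sigma/\rho}(\rho'/\rho)\otimes_{\cA(\rho'/\rho)}\cA(\rho'),
\qquad
\bigl(\cL^\rho(\rho')/\fm\bigr)_k=\IH^{2k}(Y_{\rho'/\rho}).
\end{equation}
In this formula $Y_{\rho'/\rho}$ is the toric variety whose fan is the cone
$\rho'/\rho$ in its own span. We set
$g_{\rho'/\rho}(t)=\sum_k\dim\IH^{2k}(Y_{\rho'/\rho})\,t^k$.

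Let $\Gamma_\rho\cF\subseteq\Gamma\cF$ consist of the global sections that vanish on
every cone not containing $\rho$.

\begin{lem}\label{lem:flabby}
If $\cF$ is flabby, the sections that vanish on a subfan $\Sigma'$ are those
in $\sum_{\rho\notin\Sigma'}\Gamma_\rho\cF$.
\end{lem}

\begin{proof}
Let $s\neq0$ vanish on $\Sigma'$, and let $\rho$ be minimal with
$s|_\rho\ne0$. By flabbiness $s|_\rho$ extends to an element of
$\Gamma_\rho\cF$. Subtracting it from $s$ makes the support smaller.
\end{proof}

Denote by $V_\rho\subseteq Y_\Sigma$ the orbit closure of $\rho$, and put
$d=\dim Y_\Sigma$.

\begin{lem}\label{lem:DT}
Let $\pi\colon\widetilde\Sigma\to\Sigma$ be a subdivision with
$Y_{\widetilde\Sigma}$ smooth and quasi-projective. There is a finite list of
pairs $(\rho,a)$ with $\rho\neq0$ such that
\begin{align*}
\pi_*\cA_{\widetilde\Sigma}&\simeq\cL_\Sigma\oplus\bigoplus\cL^\rho\langle a\rangle,\\
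\pi_*\QQ_{Y_{\widetilde\Sigma}}[d]&\simeq\IC_{Y_\Sigma}\oplus
\bigoplus\IC_{V_\rho}(-a)[\dim\rho-2a].
\end{align*}
\end{lem}

\begin{proof}
Decompositions of these two forms exist by \cite{BBFK,BreL} and by
\cite{dCMM,Sai20}. The fiber of $\pi$ over the orbit of $\rho'$ is a
deformation retract of the smooth toric variety given by the subdivision of
$\rho'$ in its span. So its cohomology is
$(\pi_*\cA_{\widetilde\Sigma})(\rho')/\fm$. On taking stalks, either
decomposition writes the Hilbert series of this space as
$g_{\rho'}+\sum_{\rho\subseteq\rho'}t^ag_{\rho'/\rho}$. These identities
determine the list, by induction on $\rho'$.
\end{proof}

\section{Weight filtration on toric direct images}

\subsection{Orbits and residues}

\begin{ntn}\label{ntn:main}
Let $M,N$ be dual lattices of rank $d$ with dual bases $(m_i)$ and $(n_i)$. Let
$\Sigma$ be a fan in $N_\QQ$ and $Y=Y_\Sigma$. The orbit $O_\rho$ of
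$\rho\in\Sigma$ has dimension $c_\rho=d-\dim\rho$. Let $\sigma\subseteq M_\QQ$ be a
pointed polyhedral cone, of any dimension, whose elements are non-negative on
all cones of $\Sigma$. For a face $\tau$ of $\sigma$ let
$X_\tau=\Spec\CC[\tau\cap M]$, with open torus $T_\tau$ of dimension $d_\tau$.
The monomials $t^m$ with $m\in\sigma\cap M$ define $f\colon Y\to X_\sigma$. With
\[
\rho^*=\sigma\cap\rho^\perp,
\]
the map $f$ restricts to a split surjection of tori $O_\rho\to T_{\rho^*}$.

Let $\cM_\rho$ be the direct image of $\QQ_{O_\rho}[c_\rho](c_\rho)$ on $Y$, and
let $\cN_\tau$ be the direct image of $\QQ_{T_\tau}[d_\tau](d_\tau)$ on $X_\sigma$.
Both are mixed Hodge modules, since the inclusions are affine. Finally
$\cI_\tau=\IC_{X_\tau}(d_\tau)$, of weight $-d_\tau$.
\end{ntn}

\begin{rem}\label{rem:general}
Over an affine chart $\Spec\CC[\sigma'\cap M']$ of its target, any toric
morphism factors through $\Spec\CC[\sigma\cap M]$, where $\sigma$ is the image of
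$\sigma'$ in $M_\QQ$. The second map is finite, so its direct image is exact and
turns $\IC_{X_\tau}$ into the intersection complex of an explicit local system
with finite monodromy. If $\sigma$ contains a line, the first map is the product
of a map as in Notation \ref{ntn:main} with the identity of a torus.
\end{rem}

In our normalization, \cite[Theorem 3.17]{RW} says that all composition factors
of $\cN_\gamma$ have the form $\cI_\tau(k)$ with $\tau\subseteq\gamma$, and that
\begin{equation}\label{eq:RW}
[\cN_\gamma:\cI_\tau(k)]=\dim\IH^{2k}(Y_{\gamma/\tau}).
\end{equation}

Let $\Lambda\subseteq\Sigma$ be a subset such that
$Y_\Lambda=\bigcup_{\rho\in\Lambda}O_\rho$ is locally closed, with inclusion
$i\colon Y_\Lambda\to Y$. Put
\[
\omega_\Lambda=i_*\DD_{Y_\Lambda}(-d)[-d].
\]
If $Y$ is smooth, then $\omega_\Sigma=\IC_Y$.

\begin{lem}\label{lem:cousin}
The object $i_*\DD_{Y_\Lambda}$ is represented by a complex, its \emph{Cousin
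complex}, with $\cM_\rho$ in degree $-c_\rho$ for $\rho\in\Lambda$. The
component $\cM_\rho\to\cM_{\rho'}$ of the differential does not depend on
$\Lambda$. It is non-zero exactly when $\rho$ is a facet of $\rho'$, and then it
spans the space of $\cD$-linear maps. All composition factors of
$\cH^jf_*\omega_\Lambda$ have the form $\cI_\tau(k)$.
\end{lem}

\begin{proof}
Let $Y_{\le c}$ be the union of the orbits of dimension at most $c$ in
$Y_\Lambda$. After direct image to $Y$, the cone of
$\DD_{Y_{\le c-1}}\to\DD_{Y_{\le c}}$ is $\bigoplus_{c_\rho=c}\cM_\rho[c]$. An object with
such a filtration is isomorphic to the complex formed by the connecting maps
\cite[3.1.8]{BBD}. By adjunction, a map $\cM_\rho\to\cM_{\rho'}$ is determined by its
restriction to a neighborhood of $O_{\rho'}$. So it vanishes unless $\rho$ is a
facet of $\rho'$. In that case $O_\rho\cup O_{\rho'}$ is the product of a torus
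and a line. There $\cM_\rho$ has length two, and the connecting map is the
surjection onto its simple quotient $\cM_{\rho'}$.

The last claim follows from \eqref{eq:RW}, because $f_*\cM_\rho$ is a sum of
shifts of Tate twists of $\cN_{\rho^*}$.
\end{proof}

We regard $\sigma$ as the fan of its faces. Its linear functions are the
elements of $N_\QQ$.

\begin{defn}\label{def:C}
For a pure sheaf $\cG$ on $\sigma$ let
\[
\cC(\Lambda,\cG)=\bigoplus_{\rho\in\Lambda}\ext\rho^\perp\otimes\cG(\rho^*),
\]
with differential $\Res+\kappa$, where
\[
\Res(\alpha\otimes s)=\sum_{\rho'}\iota_v\alpha\otimes s|_{\rho'^*},\qquad
\kappa(\alpha\otimes s)=\sum_im_i\wedge\alpha\otimes n_is .
\]
Here $\rho'\in\Lambda$ runs through the cones that have $\rho$ as a facet,
and $\iota_v$ is contraction with the primitive generator $v$ of $\rho'/\rho$. An
element of $\ext^q\rho^\perp\otimes\cG(\rho^*)_b$ with $\dim\rho=a$ has bidegree
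\begin{equation}\label{eq:bidegree}
(j,u)=(q+2a-d,\ a+q-b).
\end{equation}
The differential has bidegree $(1,0)$, and we write $H^{j,u}$ for cohomology.
\end{defn}

The action of $N$ on $\cG(\rho^*)$ factors through the dual of
$\QQ\rho^*\subseteq\rho^\perp$, so $\kappa$ is well defined. We have $\Res^2=0$ as
in Ishida's complex, and $\Res$ anticommutes with $\kappa$ because $v$ acts as
zero on $\cG(\rho'^*)$.

For a face $\tau$, the cones of $\Sigma$ that lie in $\tau^\perp$ form a fan in
$\tau^\perp$. Together with the cone $\sigma/\tau$ it defines a map $f'$ as in
Notation \ref{ntn:main}. Let $\Lambda'$ be the part of $\Lambda$ in this fan.

\begin{lem}\label{lem:slice}
We have
\begin{align*}
[\cH^jf_*\omega_\Lambda:\cI_\tau(-u)]&=[\cH^jf'_*\omega_{\Lambda'}:\cI_0(d_\tau-u)],\\
H^{j,u}\cC(\Lambda,\cL^\tau)&\simeq H^{j,u-d_\tau}\cC(\Lambda',\cL_{\sigma/\tau}).
\end{align*}
\end{lem}

\begin{proof}
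Choose a complement of $M\cap\QQ\tau$ in $M$. Over the neighborhood
$T_\tau\times X_{\sigma/\tau}$ of $T_\tau$, the map $f$ becomes $\mathrm{id}\times f'$
and $\omega_\Lambda$ becomes $\QQ[d_\tau]\boxtimes\omega_{\Lambda'}$. This gives the
first line. By \eqref{eq:L}, $\cC(\Lambda,\cL^\tau)$ is the tensor product of
$\cC(\Lambda',\cL_{\sigma/\tau})$ with the Koszul complex
$\ext\QQ\tau\otimes\cA_\sigma(\tau)$. The cohomology of the latter is a line, with
$q=d_\tau$ and $b=0$.
\end{proof}

\subsection{An additive invariant}\label{subsec:Phi}

In this subsection $Y$ is quasi-projective, and we assume:
\begin{equation}\label{eq:homog}
\parbox{0.8\textwidth}{$\sigma\cap M$ has generators $\ba_1,\dots,\ba_n$, and there is
$\varepsilon\in N$ with $\varepsilon(\ba_l)=1$ for all $l$.}
\end{equation}
The generators embed $X_\sigma$ in $\CC^n$. Let $\fE=\sum x_l\partial_l$, let $\xi_l$
be the symbol of $\partial_l$, and let $\KK=\CC(\xi_1,\dots,\xi_n)$.

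Call $\cM\in\MHM(\CC^n)$ \emph{graded} if its module of sections is the direct
sum of the spaces $\cM_e=\{s: s\fE=-es\}$, $e\in\ZZ$, and every $F_p\cM$ is a graded
subspace. This property passes to subquotients and Tate twists. Give
$\gr^F_p\cM_e$ the degree $p+e$. Then $x_l$ has degree $1$ and $\xi_l$ has degree
$0$, so
\[
\Phi(\cM)=\gr^F\cM\otimes_{\CC[\xi]}\KK
\]
is a graded $\KK$-vector space with finite-dimensional pieces. Let $\varphi(\cM)$ be
its Hilbert series. By (H1), $\varphi$ is additive in short exact sequences, and
$\varphi(\cM(k))=t^k\varphi(\cM)$.

Define a sheaf $\cR$ on $\sigma$ by $\cR(\gamma)=\KK[\gamma\cap M]$, graded by
$\varepsilon$. Restriction to a face kills the monomials outside that face, and
$\nu\in N$ acts as multiplication by $\sum_l\nu(\ba_l)\xi_lt^{\ba_l}$. The next
lemma is from \cite{BM}.

\begin{lem}\label{lem:R}
There are graded $\KK$-vector spaces $K_\tau$, with $K_0=\KK$ in degree $0$, such
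that $\cR\simeq\bigoplus_\tau\cL^\tau\otimes_\QQ K_\tau$.
\end{lem}

\begin{proof}
It suffices to see that $\cR$ is pure. Its sections over the boundary of
$\gamma$ are the quotient of $\cR(\gamma)$ by the interior monomials, so it is
flabby. For a face $\gamma'\neq0$, the pairs $(\xi,t)\in\CC^n\times T_{\gamma'}$ at which
all forms $\sum_l\nu(\ba_l)\xi_lt^{\ba_l}$ vanish form a variety of dimension $n$. It is
stable under scaling $t$ by $\varepsilon$, so it does not dominate $\CC^n$. Hence a
basis of the linear functions on $\gamma$ acts on $\cR(\gamma)$ as a homogeneous
system of parameters. Since $\cR(\gamma)$ is Cohen--Macaulay \cite{Hoc}, it is free
over the polynomials on $\gamma$.
\end{proof}

\begin{prop}\label{prop:Phi}
The module $\cH^jf_*\omega_\Lambda$ is graded, and the part of degree $-u$ in
$\Phi(\cH^jf_*\omega_\Lambda)$ is $H^{j,u}\cC(\Lambda,\cR)$.
\end{prop}

\begin{proof}
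Immerse $Y$ equivariantly in a projective space $\PP$ and normalize its closure in
$\PP\times X_\sigma$. The result is a toric variety that contains $Y$ as an open set.
Replacing $Y$ by it changes neither $f_*\omega_\Lambda$ nor $\cC(\Lambda,\cR)$. So we may
assume that $f$ is projective, and that $Y$ is closed in the product $Q$ of $\CC^n$
with a projective space.

\emph{Step 1: a filtered model on $Q$.} Let
$\Omega^q_\rho=\ext^q\rho^\perp\otimes\cO_{V_\rho}$, with the exterior derivative
$\mathrm{d}(\alpha\otimes t^m)=m\wedge\alpha\otimes t^m$. Place $\Omega_\rho^q$ in degree
$q-c_\rho$ and filtration level $c_\rho-q$. On a projective toric resolution of $V_\rho$,
the logarithmic $q$-forms are the trivial bundle with fiber $\ext^q\rho^\perp$.
Toric singularities are rational, so its derived direct image is $\Omega^q_\rho$. By
(H2) and (H3), $\Omega^\bullet_\rho\otimes\cD_Q$ is a filtered resolution of $\cM_\rho$.

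If $\rho$ is a facet of $\rho'$, then $\iota_v$ defines the residue
$\Omega^q_\rho\to\Omega^{q-1}_{\rho'}$. It is $\cO$-linear, preserves degrees and levels,
and anticommutes with $\mathrm{d}$. It induces a surjection
$r_{\rho\rho'}\colon\cM_\rho\to\cM_{\rho'}$. By Lemma \ref{lem:cousin}, the Cousin
differential for $\Sigma$ has components $z_{\rho\rho'}r_{\rho\rho'}$ with
$z_{\rho\rho'}\in\CC^*$. Both differentials have square zero, so the products of the
scalars $z$ along the two sides of an interval of length two agree. Therefore their
product along a maximal chain from $0$ to $\rho$ depends only on $\rho$. Rescaling
$\cM_\rho$ by this product identifies the two differentials. Thus the filtered complex
that underlies $i_*\DD_{Y_\Lambda}$ is induced by the total complex
$\bigoplus_{\rho\in\Lambda}\Omega_\rho^\bullet[c_\rho]$.

\emph{Step 2: the direct image.} The variety $V_\rho$ is proper over $X_{\rho^*}$, so
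its fan has convex support. Hence $\cO_{V_\rho}$ has no higher cohomology
\cite[Theorem 9.2.3]{CLS}, and its sections are $\CC[\rho^*\cap M]$. By (H2), the
filtered complex that underlies $f_*\omega_\Lambda$ is
\[
\bigoplus_{\rho\in\Lambda}\ext\rho^\perp\otimes\CC[\rho^*\cap M]\otimes\CC[\partial],
\qquad
\delta=\Res+\mathrm{d}+\sum_l(\ba_l\wedge)\otimes t^{\ba_l}\otimes\partial_l .
\]
Consider $\alpha\otimes t^m\otimes P$ with $\dim\rho=a$, $\deg\alpha=q$, $\varepsilon(m)=b$, and $P$
homogeneous of order $p$. Taking the twist and shift in $\omega_\Lambda$ into account, it
has cohomological degree $q+2a-d$ and level $p-a-q$.

\emph{Step 3: the grading.} The number $e=b-p$ is preserved by $\delta$.
Contraction with $\varepsilon$ is $\cD$-linear and anticommutes with $\Res$. Since
$\fE P=P\fE-pP$, we find
\[
(\delta\iota_\varepsilon+\iota_\varepsilon\delta)(\alpha\otimes t^m\otimes P)
=\alpha\otimes t^m\otimes(b+\fE)P=(\alpha\otimes t^m\otimes P)(\fE+e).
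\]
So $\fE$ acts as $-e$ on the cohomology of the part indexed by $e$, and the cohomology
modules are graded. The degree that enters $\Phi$ is $(p-a-q)+e=-u$.

Passing to $\gr^F$ removes the term $\mathrm{d}$ and replaces $\partial_l$ by $\xi_l$.
After tensoring with $\KK$ we obtain $\cC(\Lambda,\cR)$. Both operations commute with
cohomology, by (H1) and flatness.
\end{proof}

\subsection{Dualizing complexes}

\begin{thm}\label{thm:omega}
In Notation \ref{ntn:main}, let $Y$ be quasi-projective and let $Y_\Lambda$ be a locally
closed union of orbits. Then
\[
\gr^W\cH^jf_*\omega_\Lambda\simeq\bigoplus_{\tau,u}\cI_\tau(-u)\otimes
H^{j,u}\cC(\Lambda,\cL^\tau).
\]
The summand indexed by $(\tau,u)$ has weight $2u-d_\tau$.
\end{thm}

\begin{proof}
Put $\mu_\tau^{j,u}=[\cH^jf_*\omega_\Lambda:\cI_\tau(-u)]$ and
$h_\tau^{j,u}=\dim H^{j,u}\cC(\Lambda,\cL^\tau)$. By Lemma \ref{lem:cousin} we must show
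that these numbers agree. By induction on $\dim\sigma$ and Lemma \ref{lem:slice}, they do
for $\tau\neq0$.

We next arrange \eqref{eq:homog}. Choose $\varepsilon_0\in N$ positive on
$\sigma\smallsetminus0$, and choose $r$ such that the $r$-th Veronese subring of
$\CC[\sigma\cap M]$ is generated in degree $r$. Then \eqref{eq:homog} holds for the lattice
$M'=\{m\in M:\varepsilon_0(m)\in r\ZZ\}$. The varieties for $M'$ are the quotients of those for
$M$ by a finite subgroup $G$ of the torus. Taking the $G$-invariant part of the direct image
is an exact functor, and it sends $\cH^jf_*\omega_\Lambda$ and $\cI_\tau$ to their counterparts for
$M'$. Moreover $G$ acts trivially on the multiplicity spaces in $\gr^W\cH^jf_*\omega_\Lambda$,
since the underlying perverse sheaves are equivariant for the whole torus, which is
connected. So $\mu_\tau^{j,u}$ is unchanged. So is $h^{j,u}_\tau$, because the change in the
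primitive vectors $v$ is absorbed by multiplying the summand of $\rho$ by the index of the
two lattices in $\QQ\rho$.

Now assume \eqref{eq:homog}, and let $k_\tau(t)$ be the Hilbert series of $K_\tau$. Apply
Proposition \ref{prop:Phi} to the identity map of $X_\sigma$ and the single orbit $T_\gamma$.
The complex $\cC$ is then the Koszul complex of the free module $\cR(\gamma)$, so $\cN_\gamma$ is
graded and $\Phi(\cN_\gamma)=\cR(\gamma)/\fm$. Computing its Hilbert series from \eqref{eq:RW} and
from Lemma \ref{lem:R} gives
\[
\sum_{\tau\subseteq\gamma}\varphi(\cI_\tau)\,g_{\gamma/\tau}=\varphi(\cN_\gamma)
=\sum_{\tau\subseteq\gamma}k_\tau\,g_{\gamma/\tau}.
\]
This holds for every face $\gamma$, and therefore $\varphi(\cI_\tau)=k_\tau$ for all $\tau$.

Finally, compute $\varphi(\cH^jf_*\omega_\Lambda)$ once by additivity, and once by Proposition
\ref{prop:Phi} and Lemma \ref{lem:R}. Since $\cC(\Lambda,\cG)$ is additive in $\cG$, we get
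\[
\sum_{\tau,u}\mu_\tau^{j,u}\,t^{-u}k_\tau=\sum_{\tau,u}h_\tau^{j,u}\,t^{-u}k_\tau .
\]
The terms with $\tau\neq0$ cancel, and $k_0=1$. Hence $\mu_0^{j,u}=h_0^{j,u}$.
\end{proof}

\subsection{Intersection complexes}

We now drop the assumption that $Y$ is quasi-projective.

\begin{defn}\label{def:K}
For pure sheaves $\cF$ on $\Sigma$ and $\cG$ on $\sigma$ let
\[
\cF\star\cG=(\Gamma\cF\otimes\Gamma\cG)\Big/\sum_{\tau\not\subseteq\rho^\perp}
\Gamma_\rho\cF\otimes\Gamma_\tau\cG,
\qquad
\cK(\cF,\cG)=(\cF\star\cG)\otimes\ext M_\QQ,
\]
with the operator
\[
\delta=\sum_i\bigl(m_i\otimes1\otimes\iota_{n_i}+1\otimes n_i\otimes(m_i\wedge)\bigr).
\]
Elements of degree $a$ in $\cF$, degree $b$ in $\cG$ and exterior degree $q$ have the
bidegree \eqref{eq:bidegree}.
\end{defn}

\begin{lem}\label{lem:K}
Let $\cG$ be a pure sheaf on $\sigma$.
\begin{enumerate}
\item If $\Sigma$ is smooth, then $\cK(\cA_\Sigma,\cG)$ is a complex and is quasi-isomorphic to
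$\cC(\Sigma,\cG)$.
\item If $\pi\colon\widetilde\Sigma\to\Sigma$ is a smooth subdivision, then
$\cK(\pi_*\cA_{\widetilde\Sigma},\cG)=\cK(\cA_{\widetilde\Sigma},\cG)$. In particular its direct
summand $\cK(\cL_\Sigma,\cG)$ is a complex.
\item For $\rho\in\Sigma$,
\[
H^{j,u}\cK(\cL^\rho\langle a\rangle,\cG)\simeq
H^{j+\dim\rho-2a,\,u-a}\cK(\cL_{\Sigma/\rho},\cG|_{\rho^*}),
\]
where the right side is formed with the lattice $M\cap\rho^\perp$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The ring $\Gamma\cA_\Sigma$ is the Stanley--Reisner ring in variables $y_v$ indexed by the
primitive ray generators, and $m\in M$ acts as $\sum_vm(v)y_v$. A monomial lies in
$\Gamma_\rho\cA_\Sigma$ if and only if its support contains $\rho$. By Lemma \ref{lem:flabby},
\[
\cA_\Sigma\star\cG=\bigoplus_\rho y_\rho\,\QQ[y_v:v\in\rho]\otimes\cG(\rho^*),
\qquad y_\rho=\prod_{v\in\rho}y_v .
\]
On this space $\delta^2=\sum_im_i\otimes n_i=\sum_vy_v\otimes v$ vanishes, since $v$ kills
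$\cG(\rho^*)$ for $v\in\rho$. The first half of $\delta$ is $\sum_vy_v\iota_v$, so
$\alpha\otimes s\mapsto y_\rho\otimes s\otimes\alpha$ is a map of complexes
$\cC(\Sigma,\cG)\to\cK(\cA_\Sigma,\cG)$. Filter both sides by $\dim\rho+b$; the filtration is
finite in each bidegree. On the associated graded of the target the differential is
$\sum_{v\in\rho}y_v\iota_v$, a Koszul differential with cohomology
$y_\rho\otimes\cG(\rho^*)\otimes\ext\rho^\perp$. So the map is a quasi-isomorphism.

(2) Let $\tilde\rho\in\widetilde\Sigma$, and let $\bar\rho$ be the smallest cone of $\Sigma$ that
contains it. The space $\Gamma_\rho\pi_*\cA_{\widetilde\Sigma}$ is spanned by the monomials with
supports $\tilde\rho$ such that $\rho\subseteq\bar\rho$. Since $\sigma$ is non-negative on $\bar\rho$, we
have $\bar\rho^*=\tilde\rho^*$. So the two spaces of relations coincide.

(3) We have $\Gamma\cL^\rho=\Gamma_\rho\cL^\rho$, so by Lemma \ref{lem:flabby} the relations for
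$\rho$ replace $\Gamma\cG$ by $\cG(\rho^*)$. For another cone $\rho'$, the space
$\Gamma_{\rho'}\cL^\rho$ is zero unless $\rho$ and $\rho'$ lie in a common cone, and then it does not
change if we replace $\rho'$ by the smallest such cone. So only the cones containing $\rho$
matter. Write $M_\QQ=\rho^\perp\oplus M''$. By \eqref{eq:L}, $\cK(\cL^\rho,\cG)$ is the tensor product of
$\cK(\cL_{\Sigma/\rho},\cG|_{\rho^*})$ with the Koszul complex $\Sym M''\otimes\ext M''$, whose
cohomology is $\QQ$. The degrees follow from \eqref{eq:bidegree}.
\end{proof}

We can now solve the Problem for intersection complexes.

\begin{thm}\label{thm:IC}
For every map $f\colon Y_\Sigma\to X_\sigma$ as in Notation \ref{ntn:main},
\[
\gr^W_w\cH^jf_*\IC_{Y_\Sigma}\simeq\bigoplus_{2u-d_\tau=w}\IC_{X_\tau}(d_\tau-u)\otimes
H^{j,u}\cK(\cL_\Sigma,\cL^\tau).
\]
\end{thm}

\begin{proof}
We use induction on $d$. By the toric Chow lemma and toric resolution \cite{CLS}, there is a
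subdivision $\pi$ as in Lemma \ref{lem:DT}. Theorem \ref{thm:omega} and Lemma \ref{lem:K}(1),(2)
show that the composition factors of $\cH^jf_*\pi_*\QQ[d]$ are the modules $\cI_\tau(-u)$, with
multiplicities $\dim H^{j,u}\cK(\pi_*\cA_{\widetilde\Sigma},\cL^\tau)$. Decompose both sides by
Lemma \ref{lem:DT}. A pair $(\rho,a)$ contributes
\[
[\cH^{j+\dim\rho-2a}f_*\IC_{V_\rho}:\cI_\tau(a-u)]
\]
to the multiplicity. By induction, applied to $V_\rho\to X_{\rho^*}$, and by Lemma \ref{lem:K}(3),
this equals $\dim H^{j,u}\cK(\cL^\rho\langle a\rangle,\cL^\tau)$; both numbers are zero if
$\tau\not\subseteq\rho^*$. Cancelling these terms leaves the assertion.
\end{proof}

Suppose that $\Sigma$ consists of the faces of one cone $\rho$. Exchanging $M$ with $N$ and
$\sigma$ with $\rho$ yields the \emph{dual morphism}
\[
f^\vee\colon Y^\vee=\Spec\CC[\sigma^\vee\cap N]\longrightarrow\Spec\CC[\rho\cap N].
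\]

\begin{cor}\label{cor:mirror}
The multiplicities at the torus fixed points satisfy
\[
[\cH^jf_*\IC_Y:\cI_0(-u)]=[\cH^{j+d-2u}f^\vee_*\IC_{Y^\vee}:\cI_0(u-d)].
\]
\end{cor}

\begin{proof}
The product $\cL_\rho\star\cL_\sigma$ is symmetric in the two cones. Both $\ext M_\QQ$ and
$\ext N_\QQ$ are the simple module of the Clifford algebra of $M_\QQ\oplus N_\QQ$. An
isomorphism between them identifies the two complexes and sends $(a,q,b)$ to $(b,d-q,a)$.
\end{proof}

For $\rho=0$ and $\dim\sigma=d$, the map $f$ is the torus embedding and $f^\vee$ maps
$Y_\sigma$ to a point. The corollary then returns the case $\tau=0$ of \eqref{eq:RW}.

\section{Weight filtrations on local cohomology}

\begin{ntn}\label{ntn:A}
Let $A$ be an integer $d\times n$ matrix with $\ZZ A=\ZZ^d$ whose cone $\sigma=\QQ_{\ge0}A$ is
pointed. We do not assume that $\NN A$ is saturated. Let $I_A\subseteq R=\CC[x_1,\dots,x_n]$ be
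the ideal of $X_A=\Spec\CC[\NN A]$. With $R$ of weight $n$, the local cohomology module
$H^j_{I_A}(R)$ underlies $\cH^j(\DD_{X_A}(-n)[-n])$.

Let $A_\tau$ consist of the columns in the face $\tau$. The normalization
$\nu\colon X_\sigma\to X_A$ restricts to a Galois cover $T_\tau\to\Spec\CC[\ZZ A_\tau]$. The direct
image of the constant sheaf splits over $\CC$ into distinct local systems of rank one, indexed
by the cosets
\[
\chi\in(\ZZ^d\cap\QQ\tau)/\ZZ A_\tau .
\]
Let $\cS_{\tau,\chi}$ be the simple $\cD$-module on $\CC^n$ that extends the local system $\chi$.
Finally, let
\[
C^k_p(\tau,\chi)=\bigoplus_{\gamma}\IH^{2k}(Y_{\gamma/\tau}),
\]
the sum over the faces $\gamma\supseteq\tau$ with $d_\gamma=p$ and $\chi\subseteq\ZZ A_\gamma$. The
restriction maps of $\cL^\tau/\fm$, with the incidence signs of $\sigma$, make
$C^k_\bullet(\tau,\chi)$ a chain complex.
\end{ntn}

\begin{thm}\label{thm:loccoh}
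For every matrix $A$ as in Notation \ref{ntn:A} and all $p,w$, there is an isomorphism of
$\cD$-modules
\[
\gr^W_wH^{n-p}_{I_A}(R)\simeq\bigoplus_{2n-d_\tau-2k=w}\ \bigoplus_\chi\
\cS_{\tau,\chi}\otimes H_p\bigl(C^k_\bullet(\tau,\chi)\bigr).
\]
In particular, $H^{n-p}_{I_A}(R)=0$ if and only if all complexes $C^k_\bullet(\tau,\chi)$ are exact
in degree $p$.
\end{thm}

\begin{proof}
We begin on $X_\sigma$, and apply Theorem \ref{thm:omega} to the identity map. The cones $\rho$
correspond to the faces $\gamma=\rho^*$, and $\rho^\perp=\QQ\gamma$. Since $\cL^\tau(\gamma)$ is free, the
cohomology of $\kappa$ on the summand of $\gamma$ is $\ext^{d_\gamma}\QQ\gamma\otimes\cL^\tau(\gamma)/\fm$. The
residue sends a lattice volume form of $\gamma$ to the induced one on each facet. So
$\cC(\Lambda,\cL^\tau)$ is quasi-isomorphic to the cellular complex
$\bigoplus_{\gamma\in\Lambda,k}\IH^{2k}(Y_{\gamma/\tau})$, whose terms have the bidegrees
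$(d-d_\gamma,d-k)$. Undoing the twist and the shift in $\omega_\Lambda$, we obtain
\begin{equation}\label{eq:normal}
[\cH^{-p}i_*\DD_{Y_\Lambda}:\cI_\tau(k)]=
\dim H_p\Bigl(\bigoplus_{\tau\subseteq\gamma\in\Lambda}\IH^{2k}(Y_{\gamma/\tau})\Bigr).
\end{equation}

As in Lemma \ref{lem:cousin}, $\DD_{X_A}$ is represented by a Cousin complex whose terms
$\cN^A_\gamma$ are direct images from the orbits. The trace $\nu_*\DD_{X_\sigma}\to\DD_{X_A}$
respects the filtrations by dimension of orbits. So it induces a map of Cousin complexes,
made of the split surjections $\nu_*\cN_\gamma\to\cN_\gamma^A$. By \eqref{eq:RW}, every factor of
$\cN_\gamma^A$ is therefore some $\cS_{\tau,\chi}$ in a weight $-d_\tau-2k$. Fix $\tau,\chi,k$ and
consider the exact functor
\[
\Psi(\cM)=\Hom_\cD\bigl(\cS_{\tau,\chi},\gr^W_{-d_\tau-2k}\cM\bigr).
\]
The $\cD$-module of $\nu_*\cI_\tau$ contains $\cS_{\tau,\chi}$ once. Hence $\Psi\circ\nu_*$ computes
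the multiplicity of $\cI_\tau(k)$.

The module $\cN_\gamma^A$ is a finite direct image of the module of the torus embedding in the
normal variety $\Spec\CC[\gamma\cap\ZZ A_\gamma]$. On the orbit of $\tau$ this finite map produces
exactly the local systems $\chi\subseteq\ZZ A_\gamma$. Let $\Lambda$ be the set of faces
$\gamma\supseteq\tau$ with $\chi\subseteq\ZZ A_\gamma$; it defines an open subset of $X_\sigma$. By
\eqref{eq:RW}, $\Psi(\cN^A_\gamma)$ has the dimension of $\IH^{2k}(Y_{\gamma/\tau})$ for
$\gamma\in\Lambda$, and is zero otherwise. So the surjection
$\Psi(\nu_*\cN_\gamma)\to\Psi(\cN_\gamma^A)$ is bijective for $\gamma\in\Lambda$. Thus $\Psi$ of the Cousin
complex of $X_A$ is $\Psi\circ\nu_*$ of the Cousin complex of $\Lambda$, and \eqref{eq:normal} gives its
homology. The twist by $-n$ raises the weight by $2n$.
\end{proof}

\begin{ex}
The space $\IH^2(Y_\gamma)$ consists of the functions on the ray generators of $\gamma$ modulo the
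linear ones. For the $2$-minors of a generic $2\times3$ matrix, $\sigma$ is the cone over a
triangular prism. Then $C^1_\bullet(0,0)$ is an injection $\QQ^2\to\QQ^3$ from the prism to its three
squares, and the only other homology comes from $\tau=\sigma$. We recover the known facts that
$H^2_{I_A}(R)$ is simple, and that $H^3_{I_A}(R)$ is simple, supported at the origin, and of
weight $10$.
\end{ex}

\begin{ex}
If $\sigma$ is simplicial, only $k=0$ occurs. For $\chi\neq0$, let $\Delta_{\tau,\chi}$ be the simplicial
complex of the faces $\gamma/\tau$ with $\chi\not\subseteq\ZZ A_\gamma$. The multiplicity of
$\cS_{\tau,\chi}$ in $H^{n-p}_{I_A}(R)$ is then $\dim\widetilde H_{p-d_\tau-2}(\Delta_{\tau,\chi})$.
\end{ex}

\section{Dependence on the embedding}\label{sec:murphy}

For saturated $A$, the terms of the complexes $C^k_\bullet$ have dimensions that depend only on the
face lattice. We show that their homology is as far from being combinatorial as it can be.

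Let $Y$ be a normal projective toric variety. A very ample line bundle $L$ embeds $Y$ in
$\PP^{n-1}$, $n=h^0(L)$, with toric ideal $I_L\subseteq R$. The cones of all these ideals have the same
face lattice, because the polytopes have the same normal fan. Let $E$ be the injective hull of
$R/(x_1,\dots,x_n)$. If $H^{n-i}_{I_L}(R)\simeq E^\lambda$, then $\lambda$ is the Lyubeznik number
$\lambda_{0,i}$ of the cone.

\begin{prop}\label{prop:Y}
Let $V\neq0$ be a finite-dimensional $\QQ$-vector space, and let $J\subseteq\Sym^2V$ be spanned by
products of two vectors. There are a normal projective toric variety $Y$ with only hypersurface
singularities, an integer $i$, and a linear map $\ell\colon\Pic(Y)_\QQ\to V$ that sends the set of
ample classes onto $V$, such that for every very ample $L$,
\[
H^{n-i}_{I_L}(R)\simeq E^{\lambda},\qquad\lambda=\dim\{w\in V:\ \ell(L)\,w\in J\}.
\]
\end{prop}

\begin{proof}
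\emph{Step 1: a quasi-affine variety.} Choose a basis $a_1b_1,\dots,a_mb_m$ of $J$, and a lattice in
$V$, with basis $(e_k)$, that contains all $a_l$ and $b_l$. Let the torus $G$ with this character lattice
act on an affine space with the weights $a_l$, $b_l$, and three copies of each $\pm e_k$. Let $W$ be the
set of points where at most two coordinates vanish, and for no $l$ both coordinates of the pair
$(a_l,b_l)$. At each point of $W$ all $\pm e_k$ are weights of non-zero coordinates. So $G$ acts freely
with closed orbits, and $U_0=W/G$ is a smooth toric variety that is open in the affine quotient.

The set $W$ arises from the product of $(\CC^2\smallsetminus0)^m$ and an affine space by removing a
subset of codimension three, which does not affect cohomology in degrees at most $4$. In the spectral
sequence for $H^\bullet_G(W)$, the $l$-th generator of $H^3(W)$ transgresses to $a_lb_l$. Hence
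\begin{equation}\label{eq:U0}
H^2(U_0)=\Pic(U_0)_\QQ=V,\qquad H^3(U_0)=0,\qquad H^4(U_0)=\Sym^2V/J.
\end{equation}
Let $r=\dim U_0$ and $U=U_0\times(\CC^{r+1}\smallsetminus0)^2$. The compactly supported cohomology of
$\CC^{r+1}\smallsetminus0$ lies in degree $1$, with weight $0$, and in degree $2r+2$. So for $k\le2r+2$,
\begin{equation}\label{eq:U}
H^k_c(U)=H_c^{k-2}(U_0)\quad\text{has weights at most }k-2 .
\end{equation}

\emph{Step 2: the variety $Y$.} Every line bundle on the quasi-affine variety $U$ is ample. So multiples
of the classes $\pm e_k$ define equivariant immersions into projective spaces. Take the closure of $U$ in
their product and resolve it equivariantly, without changing $U$. This gives a smooth projective toric
variety $B\supseteq U$ for which $D=B\smallsetminus U$ is a divisor. Nef classes on $B$ restrict to positive
multiples of all $\pm e_k$, so the ample classes of $B$ restrict onto $\Pic(U)_\QQ=V$. The divisor $D$ is
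connected, since $H^1_c(U)=0$.

Let $\pi\colon Y\to B\times\PP^1$ be the blow-up of $D\times\{0\}$, with $D$ reduced. Locally $D$ is given by a
squarefree monomial $s$, and $Y$ is either smooth or the hypersurface $yz=s$. So $Y$ is a normal
projective toric variety with hypersurface singularities. The exceptional divisor $P$ is a $\PP^1$-bundle
over $D$. The Mayer--Vietoris sequence of the blow-up shows that every class in $H^2(Y)$ has the form
\[
L=\pi^*(H+aF)+bP,
\]
with $H\in H^2(B)$ and $F$ the class of $B\times\{0\}$. Define $\ell(L)=L|_{U\times\{\infty\}}=H|_U$. If $H$ is
ample, $a>0$, and $b<0$ is small, then $L$ is ample. So $\ell$ sends the ample classes onto $V$.

\emph{Step 3: the impure cohomology of $Y$.} Put $N^k=W_{k-1}H^k(Y)$. Let $B_0\simeq B$ be the strict
transform of $B\times\{0\}$, and let $P^\circ=P\smallsetminus B_0$, a bundle of affine lines over $D$. The
complement of $B_0\cup P$ in $Y$ is $B\times\CC$, and $H_c^k(B\times\CC)$ is pure of weight $k$ for all $k$.
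The variety $B_0$ has pure cohomology and is a retract of $B_0\cup P$. The exact sequences of the pairs
$(Y,B_0\cup P)$ and $(B_0\cup P,B_0)$, the Thom isomorphism, and the exact sequence of $(B,D)$ give
\[
N^k\simeq W_{k-1}H^k_c(P^\circ)\simeq W_{k-3}H^{k-2}(D)\simeq W_{k-3}H_c^{k-1}(U).
\]
On $P^\circ$ the class $\pi^*F$ vanishes, and so does $P=\pi^*F-B_0$. Thus $L$ acts on the last two terms as
$H$. By \eqref{eq:U} and Poincar\'e duality,
\begin{equation}\label{eq:N}
N^k\simeq H^{2r+3-k}(U_0)^*\qquad(k\le2r+3),
\end{equation}
and $L$ acts as the transpose of multiplication by $\ell(L)$.

\emph{Step 4: the cone.} Let $C$ be the affine cone of $(Y,L)$. The Gysin sequence shows that
$H^{2r+1}(C\smallsetminus0)$ is an extension of
\[
\ker\bigl(L\colon H^{2r}(Y)\to H^{2r+2}(Y)\bigr)\quad\text{by}\quad
\coker\bigl(L\colon H^{2r-1}(Y)\to H^{2r+1}(Y)\bigr).
\]
The kernel of $H^k(Y)\to\IH^k(Y)$ is $N^k$ \cite{Web}. As $2r<\dim Y=3r+3$, Hard Lefschetz shows that
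the first group lies in $N^{2r}$, which is zero by \eqref{eq:U0} and \eqref{eq:N}. The odd intersection
cohomology of $Y$ vanishes, so the second group is the cokernel of $N^{2r-1}\to N^{2r+1}$. It is dual to
the kernel of $\ell(L)\colon V\to\Sym^2V/J$. Hence $H^i_{\{0\}}(C,\QQ)$ has dimension $\lambda$ for $i=2r+2$.

Since $C\smallsetminus0$ is a local complete intersection, $\QQ_C[\dim C]$ is perverse away from the
vertex. So for $k<\dim C$ the perverse cohomology sheaf ${}^p\cH^k\QQ_C$ is supported at the vertex. The
costalk functor is left exact, so the stalk of this sheaf is $H^k_{\{0\}}(C,\QQ)$. Finally, under the
Riemann--Hilbert correspondence $H^{n-i}_{I_L}(R)$ is the dual of ${}^p\cH^i\QQ_C$, and $E$ is the skyscraper sheaf.
\end{proof}

\begin{ex}
For $V=\QQ$ and $J=0$, the Lyubeznik number $\lambda_{0,i}$ is $1$ for the embeddings with $\ell(L)=0$, and it
is $0$ for all others.
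\end{ex}

\begin{lem}\label{lem:encode}
Let $V_0$ have a basis $(e_k)$, and let $Z$ be a closed subvariety, defined over $\QQ$, of the projective space
of lines in $V_0$. There are a space $V=V_0\oplus V_1$ and a subspace $J\subseteq\Sym^2V$ spanned by products,
with the following property. If $v\in V$ has at least two non-zero $e$-coordinates, then
$\{w:vw\in J\}$ is a line when $v\in V_0$ and $[v]\in Z$, and it is zero otherwise.
\end{lem}

\begin{proof}
Let $Z$ be cut out by forms of degree $c+1\ge2$. Put $W_0=\Sym^cV_0$, and let $J_0\subseteq V_0\otimes W_0$ be
the space of fully symmetric tensors on which these forms vanish. A non-zero tensor $v\otimes w$ lies in
$J_0$ if and only if $w$ is a multiple of $v^c$ and $[v]\in Z$.

Let $s=\sum_ke_k\otimes w_{sk}$ run through a basis of $J_0$. Introduce new basis vectors $\alpha_s$ and
$\beta_{sk}$, and set
\[
V'=V_0\oplus\langle\alpha_s\rangle,\qquad V''=W_0\oplus\langle\beta_{sk}\rangle,\qquad
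V=V'\oplus V'',\qquad y_{sk}=w_{sk}+\beta_{sk}.
\]
Let $J\subseteq V'\otimes V''\subseteq\Sym^2V$ be spanned by the products
\[
(e_k+\alpha_s)\,y_{sk},\qquad\alpha_s\sum_ky_{sk},\qquad e_k\beta_{sk}.
\]
For fixed $s$, the sum of the products of the first kind minus all the others is $s$. So $J\supseteq J_0$.

Suppose that $vw\in J$ with $w\neq0$. The components of $vw$ in $\Sym^2V'$ and $\Sym^2V''$ vanish, which
forces $w\in V''$ and $v\in V'$. Write $vw$ as a combination of the three kinds of products, with
coefficients $x_{sk}$, $x_s$ and $z_{sk}$. The coefficient of $\beta_{sk}$ is
\[
(x_{sk}+z_{sk})e_k+(x_{sk}+x_s)\alpha_s .
\]
It is a multiple of $v$, so by the assumption on $v$ it is zero. Therefore $vw=-\sum_sx_ss$ lies in $J_0$.
\end{proof}

Combining Proposition \ref{prop:Y} with Lemma \ref{lem:encode} gives our last result.

\begin{thm}\label{thm:murphy}
Let $Z\subseteq\PP^{m-1}_\QQ$ be a closed subvariety. There are a normal projective toric variety $Y$ with only
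hypersurface singularities, an integer $i$, and a linear map
$(\ell_0,\ell_1)\colon\Pic(Y)_\QQ\to\QQ^m\oplus\QQ^{m'}$ that is surjective on ample classes, such that for all very
ample $L$ for which $\ell_0(L)$ lies on no coordinate axis,
\[
H^{n-i}_{I_L}(R)\simeq
\begin{cases}
E&\text{if }\ell_1(L)=0\text{ and }[\ell_0(L)]\in Z,\\
0&\text{otherwise.}
\end{cases}
\]
\end{thm}

The condition is unchanged if $L$ is replaced by a multiple, so all these rings $R/I_L$ may be taken to be
normal. If $Z\ne\PP^{m-1}$, we may choose coordinates so that $Z$ contains no coordinate point. Then the module
vanishes for all embeddings in the theorem if and only if $Z$ has no rational point.

\section{Concluding remarks and open problems}

\begin{enumerate}
\item Our theorems compute the graded pieces of $W$, but not the extensions between them, and the proof
compares dimensions. One would like canonical isomorphisms between the multiplicity spaces and the groups
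$H^{j,u}$, compatible with the equivalence of \cite{BraL}.

\item By Theorem \ref{thm:loccoh}, the multiplicities for a saturated matrix are combinatorial whenever each
complex $C^k_\bullet$ has homology in one degree only. For which cones does this happen?

\item The varieties in Theorem \ref{thm:murphy} have a dimension that grows with $Z$. We do not know whether
the theorem holds in a fixed dimension.

\item The dimensions of the terms of $C^k_\bullet$ are sums of toric $g$-numbers. We have nothing to add to
the question of Stanley and Kalai whether these numbers always satisfy Macaulay's inequalities. A positive
answer would characterize the sequences that occur in \eqref{eq:RW}.
\end{enumerate}

\section*{List of symbols}

\begin{itemize}
\item $Y_\Sigma$, $O_\rho$, $V_\rho$: the toric variety of a fan, an orbit, its closure,
\item $X_\tau=\Spec\CC[\tau\cap M]$, with open torus $T_\tau$,
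\item $\rho^*=\sigma\cap\rho^\perp$,
\item $\cM_\rho$, $\cN_\tau$: the normalized direct images from $O_\rho$ and $T_\tau$,
\item $\cI_\tau=\IC_{X_\tau}(d_\tau)$ and $\omega_\Lambda=i_*\DD_{Y_\Lambda}(-d)[-d]$,
\item $\cL^\rho$: the indecomposable pure sheaves; $\cR$: the sheaf of semigroup rings,
\item $\cC$, $\cK$: the complexes of Definitions \ref{def:C} and \ref{def:K},
\item $\Phi$, $\varphi$: the invariant of \S\ref{subsec:Phi} and its Hilbert series,
\item $\cS_{\tau,\chi}$, $C^k_\bullet(\tau,\chi)$: the simple modules and complexes of Notation \ref{ntn:A}.
\end{itemize}

\end{document}
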